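\documentclass[preprint,11pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{condition}{Condition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{frontmatter}
\title{A short proof of the compactness of Sobolev minimizing sequences\\
for homogeneous H\"ormander vector fields on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Chen and Li proved that minimizing sequences for the critical Sobolev
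inequality of homogeneous H\"ormander vector fields are relatively compact up to
dilations and a family of volume-preserving automorphisms $T(w,\cdot)$. The
parameter $w$ ranges over the set $H$ where the pointwise homogeneous dimension
is largest. We give a short proof of the whole theorem, including the
construction of $T$ and the Sobolev inequality itself.

The maps $T$ come from an explicit triangular formula. One averaging operator
gives the Sobolev inequality, local compactness and a nonzero weak limit. One
truncation then gives strong convergence for every $1<p<Q$. We use no heat kernel
estimates, ball--box theorem, subelliptic embedding theorems or
concentration-compactness lemma.
\end{abstract}

\begin{keyword}
Homogeneous H\"ormander vector fields \sep refined Sobolev inequality \sep
minimizing sequence \sep extremal function.
\MSC[2020] 46E35 \sep 35H20 \sep 35R03
\end{keyword}
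\end{frontmatter}

\section{Introduction}

\subsection{Overview and motivation}

For $1<p<n$, the Euclidean Sobolev inequality
\[
 C\|u\|_{L^{np/(n-p)}(\R^n)}^p\leq \int_{\R^n}|\nabla u|^p\,dx
\]
keeps its form under translations and dilations. Lions \cite{Lions} showed that
minimizing sequences for the best constant are relatively compact once these two
symmetries are factored out. Vassilev \cite{Vassilev} proved the same on Carnot
groups, with left translations in place of Euclidean ones.

Many H\"ormander systems admit dilations but no group law. The Grushin vector
fields are the standard example. For them, extremals were first obtained for
special values of the parameters \cite{Beckner,MM,DSWZ}. Chen, Chen and Li
\cite[Theorem 1.4]{CCL} then proved the compactness theorem for all homogeneous
H\"ormander vector fields; see \cite{GLT} for Grushin fields with real exponents.
As far as we know, theirs is the only proof of the general result. It has three
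parts.
\begin{itemize}
\item The Sobolev inequality is derived from global Gaussian bounds for the heat
kernel and its derivatives, together with a global ball--box theorem.
\item Substitutes $T(w,\cdot)$ for the translations are built in seven steps,
using quotient manifolds, a homotopy exact sequence, an argument with invariant
densities and a smooth section.
\item Minimizing sequences are analyzed by a concentration-compactness lemma
with mass at infinity. This part also uses subelliptic Poincar\'e and Rellich
theorems and the sharp local embeddings of \cite{CCL24}.
\end{itemize}

We replace each part by a short direct argument. Beyond standard real and
functional analysis, we need only the Lie--Palais theorem, the Chow--Rashevskii
theorem, the basic properties of Carnot groups and the Brezis--Lieb lemma. These
are stated in Section~\ref{S2}. No result of \cite{CCL} is used.

\subsection{Main results}

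Let $n\geq2$, and let $X=(X_1,\ldots,X_m)$ be smooth real vector fields on
$\R^n$. The following conditions are assumed throughout.

\begin{condition}[H.1]
There are integers $1=\alpha_1\leq\cdots\leq\alpha_n$ such that the dilations
$\delta_t(x)=(t^{\alpha_1}x_1,\ldots,t^{\alpha_n}x_n)$ satisfy
$X_j(f\circ\delta_t)=t(X_jf)\circ\delta_t$ for all $j$, $t>0$ and
$f\in C^\infty(\R^n)$.
\end{condition}

\begin{condition}[H.2]
The fields $X_j$ are linearly independent over $\R$, and the Lie algebra $\fg$
which they generate satisfies $\{Z(0)\mid Z\in\fg\}=\R^n$.
\end{condition}

Let $V_\sigma(x)$ be the span at $x$ of the commutators of length at most
$\sigma$, with $V_0(x)=\{0\}$, and let $\nu_\sigma(x)=\dim V_\sigma(x)$. Put
\[
 Q:=\sum_{i=1}^n\alpha_i,\qquad
 \nu(x):=\sum_{\sigma\geq1}\sigma\bigl(\nu_\sigma(x)-\nu_{\sigma-1}(x)\bigr),
 \qquad H:=\{x\in\R^n\mid\nu(x)=Q\}.
\]
The group $\mathcal G$ of volume-preserving automorphisms consists of the
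diffeomorphisms $\mathscr A$ of $\R^n$ with $|\det J_{\mathscr A}|\equiv1$ and
$X_j(f\circ\mathscr A)=(X_jf)\circ\mathscr A$ for all $j$ and all smooth $f$.

For $1\leq p<Q$ we write
\[
 q:=\frac{pQ}{Q-p},\qquad \beta:=\frac{Q-p}{p}=\frac Qq .
\]
Let $\M=\M^{p,Q}_{X,0}(\R^n)$ be the completion of $C_0^\infty(\R^n)$ in the
norm $\|u\|_q+\|Xu\|_p$. The optimal Sobolev constant is
\[
 C_0:=\inf\bigl\{\|Xu\|_p^p \bigm| u\in\M,\ \|u\|_q=1\bigr\}.
\]

\begin{theorem}[Chen--Chen--Li]\label{thm1}
Under (H.1) and (H.2), the following hold.
\begin{enumerate}[(1)]
\item $H$ is a smooth embedded submanifold of $\R^n$.
\item There is a smooth map $T:H\times\R^n\to\R^n$, depending only on $X$, with
$T(w,\cdot)\in\mathcal G$ and $T(w,0)=w$ for all $w\in H$.
\item Let $1<p<Q$. Then $C_0>0$. If $v_k\in\M$, $\|v_k\|_q=1$ and
$\|Xv_k\|_p^p\to C_0$, then there are $w_k\in H$ and $\rho_k>0$ for which
$\{v_k^{w_k,\rho_k}\}$ is relatively compact in $\M$. Here
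\[
 v^{w,\rho}(x):=\rho^{\beta}\,v\bigl(T(w,\delta_\rho(x))\bigr).
\]
In particular, $C_0$ is attained.
\end{enumerate}
\end{theorem}

\begin{remark}
The assumption $Q\geq3$ made in \cite{CCL} is not needed. The proof also shows
that $T$ is the restriction of a polynomial map, and that $H$ is the image of a
linear subspace under a polynomial diffeomorphism of $\R^n$.
\end{remark}

The centers and scales in (3) come from the next statement, which involves no
minimizing property. Here $B(x,r)$ is the ball of the subunit metric $d$.

\begin{theorem}\label{thm2}
Let $1\leq p<Q$ and $K>0$. There are $c,R>0$ such that every $v\in\M$ with
$\|v\|_q=1$ and $\|Xv\|_p\leq K$ satisfies
\[
 \int_{B(0,R)}|v^{w,\rho}|\,dx\geq c\qquad\text{for some }w\in H,\ \rho>0 .
\]
\end{theorem}

\subsection{Two examples}

The construction runs as follows. Let $\fk:=\{Z\in\fg\mid Z(0)=0\}$, and choose
homogeneous fields $Y_i\in\fg$ with $Y_i(0)=\partial_i$. Let $E_x(s)$ be the
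point reached from $x$ at time one along $\sum_is_iY_i$. We shall prove that $H$
is the common zero set of $\fk$ and that $T(w,\cdot)=E_w\circ E_0^{-1}$ has the
required properties.

\begin{ex}
For the Grushin fields $X=(\partial_1,x_1\partial_2)$ on $\R^2$, the space $\fk$
is spanned by $x_1\partial_2$, and we may take $Y_i=\partial_i$. Thus
$H=\{x_1=0\}$ and $T(w,x)=w+x$.
\end{ex}

\begin{ex}
Let $X_1=\partial_1-x_2^2\partial_3$ and
$X_2=\partial_1+\partial_2+(x_1-x_2)^2\partial_3$ on $\R^3$. The space $\fk$ is
spanned by $[X_1,X_2]=2x_1\partial_3$, so $H=\{x_1=0\}$. With $Y_1=X_1$,
$Y_2=X_2-X_1$ and $Y_3=\partial_3$, one integration gives
\[
 T(w,x)=w+x+\bigl(0,\,0,\,2w_2x_2(x_2-x_1)+w_2^2(2x_2-x_1)\bigr),\qquad w\in H.
\]
This is the nonlinear map of \cite[Example 1.6]{CCL}.
\end{ex}

\subsection{Outline of the proofs and earlier work}

\emph{Geometry.} The Carnot group $G$ with Lie algebra $\fg$ acts on $\R^n$.
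This observation goes back to Folland \cite{Folland}; see also
\cite{Bellaiche,BB}. The ideas of describing $H$ by stabilizers and normalizers,
and of taking $T(w,\cdot)$ to commute with the action, are due to \cite{CCL}.
Our simplification is to work with the exponential coordinates $E_x$. They are
triangular with unit diagonal, so $T$ is visibly smooth and volume-preserving,
and they turn $H$ into a linear subspace.

\emph{A nonzero weak limit.} We average functions on $\R^n$ over balls of $G$, in
the manner of transference \cite{CW}. These averages satisfy a pseudo-Poincar\'e
inequality. It gives local compactness and, by Maz'ya's truncation, a refined
Sobolev inequality. We follow here the method of Ledoux \cite{Ledoux}; see also
\cite{SC}. The use of refined inequalities to detect concentration is well
established in Euclidean space \cite{GMO,PP} and on the Heisenberg group
\cite{FL,BCRR}, and appears in \cite{DY} for a weighted Grushin problem. In our
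setting it yields a ball $B(x,r)$ with an arbitrary center, while only points of
$H$ can be moved to the origin. We close this gap with the estimate
\[
 |B(x,r)|\geq c\,r^{Q-1}\bigl(r+d(x,H)\bigr),
\]
which forces $d(x,H)\leq Cr$ for that ball. The estimate follows from the
symmetries and the inverse function theorem, applied to exponential boxes as in
\cite{NSW}.

\emph{Strong convergence.} We conclude by Lieb's method of the missing mass
\cite{Lieb,BL}. For $p\neq2$, weak convergence does not split $\|Xu_k\|_p^p$ into
the energies of the limit and of the remainder. The short Euclidean proofs get
around this by showing that the gradients converge almost everywhere \cite{Sano},
or by excluding escape of mass and point concentration with spatial cutoffs
\cite{DN}. We simply apply the Sobolev inequality to $(|u_k|-2|u|)_+$, where $u$
is the weak limit. Truncating against the limit is a familiar device \cite{BM},
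although we do not know a reference for this use of it.

\subsection{Organization of the paper}

Section~\ref{S2} recalls the classical facts we need. Section~\ref{S3} proves
parts (1) and (2) of Theorem~\ref{thm1} and the volume estimate.
Section~\ref{S4} proves Theorem~\ref{thm2} and part (3) of Theorem~\ref{thm1}.

\subsection{Notation}

We write $\|\cdot\|_s$ for the norm of $L^s(\R^n)$, and $|Xu|$ for the Euclidean
length of $(X_1u,\ldots,X_mu)$. The Lebesgue or Haar measure of a set $U$ is
$|U|$. The positive constants $c,C$ may change from line to line. They depend only
on $X$ and $p$, and on $K$ when it is present.

\section{Preliminaries}\label{S2}

\subsection{Homogeneous vector fields}

Let $\fg_\sigma$ be the span of the commutators of length $\sigma$. We call its
elements homogeneous of degree $\sigma$. For
$Z=\sum_iZ^i\partial_i\in\fg_\sigma$, condition (H.1) gives
$Z^i\circ\delta_t=t^{\alpha_i-\sigma}Z^i$. By Taylor's formula,
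\begin{equation}\label{coef}
 Z^i\ \text{ is }\
 \begin{cases}
 \text{zero}&\text{if }\alpha_i<\sigma,\\
 \text{a constant}&\text{if }\alpha_i=\sigma,\\
 \text{a polynomial in $x_1,\ldots,x_{i-1}$ vanishing at $0$}
   &\text{if }\alpha_i>\sigma.
 \end{cases}
\end{equation}
Hence $\fg=\fg_1\oplus\cdots\oplus\fg_{\alpha_n}$ is finite-dimensional and
nilpotent. Every $Z\in\fg$ is \emph{triangular}, meaning that $Z^i$ depends only
on $x_1,\ldots,x_{i-1}$. So $Z$ is divergence free, and its flow is found for all
times by $n$ successive integrations.

By \eqref{coef}, evaluation at $0$ maps $\fg_\sigma$ into
$\spn\{\partial_i\mid\alpha_i=\sigma\}$. It follows that
$\fk=\{Z\in\fg\mid Z(0)=0\}$ is spanned by homogeneous fields. By (H.2) these
evaluation maps are onto, so we can fix $Y_i\in\fg_{\alpha_i}$ with
$Y_i(0)=\partial_i$. Then
\begin{equation}\label{frame}
 Y_i=\partial_i+\sum_{\alpha_l>\alpha_i}Y_i^l\,\partial_l,
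 \qquad
 \fg_\sigma=\spn\{Y_i\mid\alpha_i=\sigma\}\oplus(\fk\cap\fg_\sigma).
\end{equation}
In particular, $Y_1(x),\ldots,Y_n(x)$ is a basis of $\R^n$ for every $x$, and
H\"ormander's condition holds everywhere.

\subsection{Subunit balls and the group action}

The distance $d(x,y)$ is the infimum of all $\lambda>0$ such that $x$ is joined to
$y$ by an absolutely continuous curve satisfying
\begin{equation}\label{control}
 \gamma'(t)=\sum_{j=1}^ma_j(t)X_j(\gamma(t)),\qquad |a(t)|\leq\lambda,
 \qquad\text{for a.e. }t\in[0,1].
\end{equation}
By the Chow--Rashevskii theorem, $d$ is a metric which induces the Euclidean
topology \cite{Bellaiche}. From the definition, elements of $\mathcal G$ are
isometries and $d(\delta_tx,\delta_ty)=t\,d(x,y)$. Small balls about $0$ are
relatively compact, so by dilation all balls are.

Let $G$ be the connected, simply connected Lie group with Lie algebra $\fg$. It
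is a Carnot group, and $\exp:\fg\to G$ is a diffeomorphism. Regard the $X_j$ also
as left-invariant fields on $G$, and let $\BB_r\subset G$ be their subunit ball of
radius $r$ about the identity. This is a relatively compact open set. It is the
image of $\BB_1$ under the dilation
$\exp(\sum Z_\sigma)\mapsto\exp(\sum r^\sigma Z_\sigma)$, where
$Z_\sigma\in\fg_\sigma$, and
\begin{equation}\label{Gballs}
 \BB_r^{-1}\BB_r\subset\BB_{2r},\qquad |\BB_{2r}|=D|\BB_r|,
\end{equation}
with $D$ independent of $r$. See \cite{BLU} for these facts.

The Lie--Palais theorem \cite[Theorem 20.16]{Lee} says that a finite-dimensional
Lie algebra of complete vector fields integrates to a smooth right action of its
simply connected group. So $G$ acts on $\R^n$, and $t\mapsto x\cdot\exp(tZ)$ is
the integral curve of $Z$ through $x$. Each map $x\mapsto x\cdot g$ preserves
Lebesgue measure, being the flow of a divergence-free field. If $\gamma$ solves
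\eqref{control} in $G$ and starts at the identity, then $x\cdot\gamma$ is the
solution in $\R^n$ which starts at $x$ and has the same coefficients $a_j$.
Therefore
\begin{equation}\label{orbit}
 B(x,r)=x\cdot\BB_r .
\end{equation}
Given $Z_i\in\fg_{\sigma_i}$ for $1\leq i\leq n$, choose $\varepsilon>0$ so that
$\exp(\sum s_iZ_i)\in\BB_1$ whenever all $|s_i|<\varepsilon$. Dilating, we get
\begin{equation}\label{box}
 B(x,r)\supset\Bigl\{x\cdot\exp\Bigl(\sum_is_iZ_i\Bigr)\Bigm|
 |s_i|<\varepsilon r^{\sigma_i}\text{ for all }i\Bigr\},
 \qquad x\in\R^n,\ r>0 .
\end{equation}

\subsection{The function space}

The map $u\mapsto(u,Xu)$ identifies $\M$ with a closed subspace of
$L^q\times(L^p)^m$. So $\M$ is reflexive for $p>1$.

Let $I\subset\R$ be an open interval and $F(t)=\int_0^t\one_I$. For $u\in\M$,
\begin{equation}\label{chain}
 F(u)\in\M,\qquad X(F(u))=\one_{\{u\in I\}}Xu .
\end{equation}
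Indeed, if $\one_I$ is replaced by a smooth function with values in $[0,1]$, the
chain rule passes from $C_0^\infty$ to $\M$ by approximation. Now let such
functions tend pointwise to $\one_I$ and use dominated convergence. Taking for $I$
the two half-lines, we see that $u_+,|u|\in\M$, that $Xu=0$ a.e.\ on $\{u=0\}$, and
that $|X|u||=|Xu|$.

We also recall the Brezis--Lieb lemma \cite{BL}. If $u_k$ is bounded in $L^q$ and
$u_k\to u$ a.e., then
\begin{equation}\label{BL}
 \|u_k\|_q^q=\|u\|_q^q+\|u_k-u\|_q^q+o(1).
\end{equation}

\section{The maximal level set and the volume of subunit balls}\label{S3}

\subsection{Description of $H$}

Let $G_x:=\{g\in G\mid x\cdot g=x\}$ be the stabilizer of $x$.

\begin{lemma}\label{lemH}
We have $G_0=\exp\fk$ and
\begin{equation}\label{Hdesc}
 H=\{x\mid Z(x)=0\text{ for all }Z\in\fk\}=\{x\mid G_x=G_0\}.
\end{equation}
If $x\notin H$, there are $Z_i\in\fg_{\sigma_i}$, $1\leq i\leq n$, which are
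linearly independent at $x$ and satisfy $\sum_i\sigma_i\leq Q-1$.
\end{lemma}

\begin{proof}
Summation by parts gives
\[
 \nu(x)=\sum_{\sigma\geq0}\bigl(n-\nu_\sigma(x)\bigr),\qquad
 Q=\sum_{\sigma\geq0}\bigl(n-\#\{i\mid\alpha_i\leq\sigma\}\bigr).
\]
The space $V_\sigma(x)$ contains the independent vectors $Y_i(x)$ with
$\alpha_i\leq\sigma$. So $x\in H$ exactly when these vectors span $V_\sigma(x)$
for every $\sigma$. By \eqref{frame}, they do if all fields in $\fk$ vanish at
$x$.

Otherwise $Z(x)\neq0$ for some $\sigma$ and some $Z\in\fk\cap\fg_\sigma$. By
\eqref{coef} and \eqref{frame},
\[
 Z(x)\in\spn\{\partial_l\mid\alpha_l>\sigma\}=\spn\{Y_l(x)\mid\alpha_l>\sigma\}.
\]
Thus $Z(x)$ lies in $V_\sigma(x)$ but not in
$\spn\{Y_i(x)\mid\alpha_i\leq\sigma\}$, and $x\notin H$. Moreover, exchanging $Z$
for a suitable $Y_l$ with $\alpha_l>\sigma$ gives a basis at $x$ of total degree
$Q-\alpha_l+\sigma\leq Q-1$.

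It remains to identify the stabilizers. Put $\fk_x:=\{Z\in\fg\mid Z(x)=0\}$.
Clearly $\exp\fk_x\subset G_x$. If $Z\notin\fk_x$, let $i$ be the least index with
$Z^i(x)\neq0$. By triangularity, the first $i-1$ coordinates stay fixed along the
integral curve of $Z$ through $x$, and the $i$-th has constant nonzero velocity.
So $\exp Z\notin G_x$, and we conclude that $G_x=\exp\fk_x$. Finally, every
$\fk_x$ has codimension $n$, so $\fk\subset\fk_x$ is equivalent to $\fk=\fk_x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}, parts (1) and (2)}

\begin{proof}
For $s\in\R^n$ write $S=\sum_is_iY_i$ and $E_x(s):=x\cdot\exp S$. By
\eqref{frame}, the integral curves of $S$ solve
\[
 y_i'=s_i+\sum_{l<i}s_l\,Y_l^i(y_1,\ldots,y_{i-1}).
\]
Integrating these equations in turn gives
\[
 (E_x(s))_i=x_i+s_i+P_i(x,s_1,\ldots,s_{i-1})
\]
with polynomials $P_i$. Hence $E_x$ is a bijection of $\R^n$ with polynomial
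inverse and Jacobian determinant $1$.

(1) The stabilizer of $E_0(s)$ is $\exp(-S)\,G_0\exp S=\exp(e^{-\ad S}\fk)$. By
Lemma~\ref{lemH}, $E_0(s)\in H$ if and only if $e^{-\ad S}\fk=\fk$. Since $\ad S$
is nilpotent, each of $\ad S$ and $e^{-\ad S}$ is a polynomial in the other, so
they have the same invariant subspaces. Therefore
\[
 H=E_0(L),\qquad L:=\{s\in\R^n\mid[S,\fk]\subset\fk\}.
\]
As $L$ is a linear subspace, $H$ is a smooth embedded submanifold.

(2) Define
\[
 T(w,x):=E_w\bigl(E_0^{-1}(x)\bigr).
\]
This is a polynomial in $(w,x)$. Each $T(w,\cdot)$ is a diffeomorphism with
Jacobian determinant $1$, and $T(w,0)=w$. Let $w\in H$ and $g\in G$, and choose $s$
with $0\cdot g=E_0(s)$. Then $g\exp(-S)\in G_0=G_w$, so $w\cdot g=E_w(s)$. This
says that
\begin{equation}\label{equiv}
 T(w,0\cdot g)=w\cdot g\qquad\text{for all }g\in G .
\end{equation}
Every point of $\R^n$ has the form $0\cdot g$. So \eqref{equiv} shows that
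$T(w,\cdot)$ does not depend on the choice of the $Y_i$, and that
$T(w,x\cdot h)=T(w,x)\cdot h$ for all $x\in\R^n$ and $h\in G$. Taking
$h=\exp(tX_j)$ and differentiating at $t=0$, we get $T(w,\cdot)\in\mathcal G$.
\end{proof}

\subsection{A lower bound for the volume}

\begin{proposition}\label{propV}
For all $x\in\R^n$ and $r>0$,
\begin{equation}\label{vol}
 |B(x,r)|\geq c\,r^Q\qquad\text{and}\qquad |B(x,r)|\geq c\,r^{Q-1}d(x,H).
\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from \eqref{box} with $Z_i=Y_i$, because $E_x$ preserves
measure.

For the second, let $x\notin H$. By \eqref{Hdesc}, $H$ is closed and invariant
under dilations. It is also invariant under the maps $T(w,\cdot)^{\pm1}$ with
$w\in H$, which commute with the action and so preserve stabilizers. These maps
leave both sides of the desired inequality unchanged, while
$(x,r)\mapsto(\delta_tx,tr)$ multiplies both sides by $t^Q$. Move a point of $H$
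nearest to $x$ to the origin, and then dilate. We may thus assume that $x$ lies in
\[
 \Sigma:=\{y\in\R^n\mid d(y,0)=d(y,H)=1\},
\]
a compact set disjoint from $H$.

Fix $x_0\in\Sigma$ and take the fields $Z_i$ given by Lemma~\ref{lemH} at $x_0$.
Apply the inverse function theorem to $(x,s)\mapsto(x,\,x\cdot\exp\sum s_iZ_i)$ at
$(x_0,0)$. For all $x$ near $x_0$, the map $s\mapsto x\cdot\exp\sum s_iZ_i$ is
then injective on a fixed neighborhood of $0$, with Jacobian determinant uniformly
bounded away from zero. For these $x$ and all small $r$, \eqref{box} gives
\[
 |B(x,r)|\geq c\,r^{\sigma_1+\cdots+\sigma_n}\geq c\,r^{Q-1}.
\]
By compactness there are $c,r_0>0$ with $|B(x,r)|\geq c\,r^{Q-1}$ for all
$x\in\Sigma$ and $r\leq r_0$. For $r>r_0$ we use the first bound.
\end{proof}

\section{The Sobolev inequality and its optimal constant}\label{S4}

\subsection{An averaging operator}

Let $1\leq p<Q$. For a function $u$ on $\R^n$, define
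\[
 A_ru(x):=\frac1{|\BB_r|}\int_{\BB_r}u(x\cdot g)\,dg .
\]
Estimate \eqref{A1} below shows that this is defined at every $x$ when
$u\in L^1_{\rm loc}$, and does not depend on the Borel representative of $u$.

\begin{lemma}\label{lemA}
For Borel functions $f\geq0$ and for $u\in\M$,
\begin{gather}
 A_rf(x)\leq\frac{D}{|B(x,r)|}\int_{B(x,3r)}f\,dy,\label{A1}\\
 A_r|u|(x)\leq C|B(x,r)|^{-1/q}\|u\|_q\leq Cr^{-\beta}\|u\|_q,\label{A2}\\
 \|u-A_ru\|_p\leq r\|Xu\|_p .\label{A3}
\end{gather}
If $u_k\rightharpoonup u$ weakly in $\M$, then $u_k\to u$ in
$L^p_{\rm loc}(\R^n)$.
\end{lemma}

\begin{proof}
By \eqref{orbit}, each $y\in B(x,r)$ equals $x\cdot h$ for some $h\in\BB_r$. Left
invariance of Haar measure and \eqref{Gballs} give
\[
 \int_{\BB_r}f(x\cdot g)\,dg=\int_{h^{-1}\BB_r}f(y\cdot g)\,dg
 \leq\int_{\BB_{2r}}f(y\cdot g)\,dg .
\]
Integrate over $y\in B(x,r)$. For $g\in\BB_{2r}$, the map $y\mapsto y\cdot g$
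preserves measure and sends $B(x,r)$ into $B(x,3r)$. So the integral of the right
side is at most $|\BB_{2r}|\int_{B(x,3r)}f$, which proves \eqref{A1}. Jensen's
inequality, \eqref{A1} for $f=|u|^q$, and \eqref{vol} give \eqref{A2}.

Let $u\in C_0^\infty(\R^n)$ and $g\in\BB_r$. Join the identity to $g$ by a curve
$\gamma$ satisfying \eqref{control} with $\lambda=r$. Then
\[
 |u(x\cdot g)-u(x)|\leq r\int_0^1|Xu|(x\cdot\gamma(t))\,dt .
\]
By Minkowski's inequality and invariance of Lebesgue measure, the right side has
$L^p$ norm at most $r\|Xu\|_p$. Averaging over $g$ gives \eqref{A3}. It extends to
$\M$ by \eqref{A2} and Fatou's lemma.

Finally, let $u_k\rightharpoonup u$. For fixed $r$, \eqref{A2} shows that
$A_r(u_k-u)\to0$ pointwise and boundedly, hence in $L^p(U)$ for every bounded open
set $U$. By \eqref{A3},
\[
 \limsup_{k\to\infty}\|u_k-u\|_{L^p(U)}\leq r\sup_k\|X(u_k-u)\|_p .
\]
Let $r\to0$.
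\end{proof}

\begin{proposition}[Refined Sobolev inequality]\label{propS}
For $u\in\M$ put $N(u):=\sup_{x\in\R^n,\,r>0}r^\beta A_r|u|(x)$. Then
\begin{equation}\label{refined}
 \|u\|_q^q\leq C\,N(u)^{q-p}\,\|Xu\|_p^p .
\end{equation}
In particular, $C_0>0$.
\end{proposition}

\begin{proof}
By \eqref{A2}, $N(u)\leq C\|u\|_q$, so the last claim follows from
\eqref{refined}. To prove \eqref{refined} we may assume $u\geq0$. Fix a number
$N>N(u)$. For $\lambda>0$, put $f:=\min\{(u-\lambda)_+,\lambda\}$ and define $r$ by
$Nr^{-\beta}=\lambda/2$. Then $A_rf\leq A_ru\leq\lambda/2$ everywhere, while
$f=\lambda$ on $\{u>2\lambda\}$. By \eqref{A3} and \eqref{chain},
\[
 (\lambda/2)^p\,|\{u>2\lambda\}|\leq\|f-A_rf\|_p^p
 \leq r^p\int_{\{\lambda<u<2\lambda\}}|Xu|^p\,dx .
\]
Since $p/\beta=q-p$, we have $r^p=(2N/\lambda)^{q-p}$. Hence
\[
 \lambda^q\,|\{u>2\lambda\}|
 \leq2^qN^{q-p}\int_{\{\lambda<u<2\lambda\}}|Xu|^p\,dx .
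\]
Integration against $d\lambda/\lambda$ gives
$\|u\|_q^q\leq q\,4^q(\log2)\,N^{q-p}\|Xu\|_p^p$. Let $N\to N(u)$.
\end{proof}

\begin{remark}
Suppose that $p<\kappa\leq Q$ and that $|B(x,r)|\geq c\,r^\kappa$ for all $r>0$ and
all $x$ in an open set $\Omega$. Replace $Q$ by $\kappa$ in $q$ and $\beta$, and
take the supremum in $N(u)$ over $x\in\Omega$ only. The same proof gives
$\|u\|_{p\kappa/(\kappa-p)}\leq C\|Xu\|_p$ on $C_0^\infty(\Omega)$, with $C$ now
depending also on $c$ and $\kappa$. For $p=1$ this is the first inclusion of
\cite[Theorem 1.1]{CCL}.
\end{remark}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
By \eqref{refined}, there are $x\in\R^n$ and $\rho>0$ with
$\rho^\beta A_\rho|v|(x)\geq c$. The first inequality in \eqref{A2} then gives
$|B(x,\rho)|\leq C\rho^{Q}$, so $d(x,H)\leq C\rho$ by \eqref{vol}. Hence
$B(x,3\rho)\subset B(w,R\rho)$ for some $w\in H$, where $R$ depends only on $X$,
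$p$ and $K$. By \eqref{A1}, \eqref{vol} and the substitution
$y=T(w,\delta_\rho(z))$,
\[
 c\leq\rho^\beta A_\rho|v|(x)\leq C\rho^{\beta-Q}\int_{B(w,R\rho)}|v|\,dy
 =C\int_{B(0,R)}|v^{w,\rho}|\,dz .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}, part (3)}

\begin{lemma}\label{lemSplit}
Let $1<p<Q$. If $u_k\rightharpoonup u$ weakly in $\M$ and $u_k\to u$ a.e., then
\[
 \|Xu_k\|_p^p\geq\|Xu\|_p^p+C_0\|u_k-u\|_q^p+o(1).
\]
\end{lemma}

\begin{proof}
Put
\[
 f_k:=(|u_k|-2|u|)_+\in\M,\qquad U_k:=\{|u_k|>2|u|\}.
\]
We have $\one_{U_k}\to0$ a.e.\ on $\{u\neq0\}$, and $Xu=0$ a.e.\ on $\{u=0\}$.
Also, $f_k-|u_k-u|$ tends to zero a.e.\ and is at most $3|u|$ in absolute value.
By dominated convergence,
\begin{equation}\label{dom}
 \|\one_{U_k}Xu\|_p\to0,\qquad \|f_k\|_q=\|u_k-u\|_q+o(1).
\end{equation}
By \eqref{chain}, $|Xf_k|\leq\one_{U_k}(|Xu_k|+2|Xu|)$. The inequality
$C_0\|f_k\|_q^p\leq\|Xf_k\|_p^p$ and \eqref{dom} therefore give
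\begin{equation}\label{inside}
 \int_{U_k}|Xu_k|^p\,dx\geq C_0\|u_k-u\|_q^p+o(1).
\end{equation}

Next let $\xi:=|Xu|^{p-2}Xu$, taken to be zero where $Xu=0$. Then
$\xi\in L^{p/(p-1)}$, and $\one_{U_k}\xi\to0$ in that space by \eqref{dom}. Weak
convergence and H\"older's inequality yield
\[
 \|Xu\|_p^p=\lim_{k\to\infty}\int_{\R^n\setminus U_k}\xi\cdot Xu_k\,dx
 \leq\|Xu\|_p^{p-1}\liminf_{k\to\infty}\|Xu_k\|_{L^p(\R^n\setminus U_k)} .
\]
Thus $\int_{\R^n\setminus U_k}|Xu_k|^p\,dx\geq\|Xu\|_p^p+o(1)$. Add this to
\eqref{inside}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (3)]
Proposition~\ref{propS} gives $C_0>0$. Choose $(w_k,\rho_k)$ for $v_k$ by
Theorem~\ref{thm2} with $K=\sup_k\|Xv_k\|_p$, and put $u_k:=v_k^{w_k,\rho_k}$. By
(H.1) and part (2), the map $v\mapsto v^{w,\rho}$ preserves $\M$, $\|v\|_q$ and
$\|Xv\|_p$. Hence
\[
 \|u_k\|_q=1,\qquad\|Xu_k\|_p^p\to C_0,\qquad\int_{B(0,R)}|u_k|\,dx\geq c .
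\]
By reflexivity and Lemma~\ref{lemA}, every subsequence has a further subsequence
which converges to some $u$ weakly in $\M$, in $L^p_{\rm loc}$ and almost
everywhere. It suffices to show that this convergence is strong in $\M$.

We have $\int_{B(0,R)}|u|\,dx\geq c$, so $a:=\|u\|_q^q>0$. By \eqref{BL},
$\|u_k-u\|_q^q\to1-a$. Lemma~\ref{lemSplit} and the definition of $C_0$ give
\[
 C_0\geq\|Xu\|_p^p+C_0(1-a)^{p/q}\geq C_0\bigl(a^{p/q}+(1-a)^{p/q}\bigr).
\]
Since $p<q$, the right side exceeds $C_0$ when $0<a<1$. So $a=1$. It follows that
$u_k\to u$ in $L^q$ and that $\|Xu\|_p^p=C_0=\lim_k\|Xu_k\|_p^p$. In the uniformly
convex space $L^p(\R^n;\R^m)$, weak convergence and convergence of the norms imply
$Xu_k\to Xu$. Thus $u_k\to u$ in $\M$, and $u$ attains $C_0$.
\end{proof}

\end{document}
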